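\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathbf{I}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\grFrob}{grFrob}

\title[The graded character of involution loci]{A short proof of the graded character formula for involution matrix loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Ma, Rhoades and Zhu computed the graded $\symm_n$-character of the orbit harmonics ring of the involutions with a given number of fixed points. We give a two-page proof from textbook facts. Counting the cycles of an involution that fit in a corner of its matrix shows that certain inclusion maps between matchings are surjective on an isotypic component. A symmetry of dimensions then shows that the remaining ones are injective, and the formula follows. The same argument proves Zhu's analogous formula for rook placements.
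\end{abstract}

\maketitle

\section{Introduction}

Let $S=\CC[x_{ij}:1\le i,j\le n]$, and let $Z$ be a finite set of $n\times n$ matrices with vanishing ideal $\II(Z)\subseteq S$. The \emph{orbit harmonics ring} of $Z$ is the graded ring $R(Z)=S/\gr\II(Z)$, where $\gr\II(Z)$ is generated by the top-degree components of the nonzero elements of $\II(Z)$.

Let $\MM_{n,a}$ be the set of permutation matrices of involutions of $[n]=\{1,\dots,n\}$ with exactly $a$ fixed points. Conjugation makes $R(\MM_{n,a})$ a graded $\symm_n$-module. Write $V^\lambda$ for the irreducible module with Frobenius image $s_\lambda$, and put $\grFrob(R;q)=\sum_d q^d\Frob(R_d)$. For a symmetric function $f$, let $\{f\}_{\lambda_1\le b}$ be the part of its Schur expansion indexed by partitions with $\lambda_1\le b$.

\begin{theorem}[Liu--Ma--Rhoades--Zhu {\cite[Theorem 5.21]{LMRZ}}]\label{thm:main}
Let $0\le a\le n$ and $a\equiv n \pmod 2$. With the convention $s_{-1}=0$,
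\[
\grFrob(R(\MM_{n,a});q)=\sum_{d=0}^{(n-a)/2}
\bigl\{s_d[s_2]\,s_{n-2d}-s_{d-1}[s_2]\,s_{n-2d+2}\bigr\}_{\lambda_1\le n-2d+a}\;q^d .
\]
\end{theorem}

\subsection*{Previous work}
To our knowledge, the only earlier proof is the original one, which uses nineteen lemmas in \cite[Section 5]{LMRZ}. It has two hard parts.
\begin{enumerate}
\item The bound $\lambda_1\le n-2d+a$ is proved by an inductive computation that places symmetrized monomials in an auxiliary ideal (Lemmas 4.3 and 5.5--5.8 there).
\item The multiplicities are found from a triangular diagram of surjections. Two identities for truncated symmetric functions force the resulting inequalities to be equalities, and an iteration and an induction on $a$ finish the proof (Lemmas 5.1--5.3 and 5.11--5.20).
\end{enumerate}
Zhu \cite{ZhuPos} later derived sign-free formulas, taking Theorem~\ref{thm:main} as input. In \cite{ZhuRook} he proved an analogue for rook placements by the original strategy, and found generators for $\gr\II(\MM_{n,a})$.

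\subsection*{What is new}
Our contribution is a proof of Theorem~\ref{thm:main}, for all $n$ and $a$, that removes both hard parts. Part (1) is replaced by a count: an involution with $a$ fixed points has at most $(m+a)/2$ cycles inside $[m]$ (Lemma~\ref{lem:corner}). Part (2) is replaced by the fact that a surjection between vector spaces of the same finite dimension is injective (Proposition~\ref{prop:rank}). The proof uses no auxiliary ideal, no induction, and no result of \cite{LMRZ,ZhuPos,ZhuRook}.

Lemmas~\ref{lem:filtration} and~\ref{lem:symmetry} are easy, and they appear in other forms in \cite[Lemmas 5.10, 5.1 and 5.2]{LMRZ}; we prove them here. Detecting $\lambda_1$ through invariants of a smaller symmetric group is standard and is also done in \cite{LMRZ}. Lemma~\ref{lem:corner} is in the spirit of the relation between degree and first row for functions on $\symm_n$ \cite{EFP}. Up operators and their Lefschetz properties are familiar from Sperner theory \cite{Stanley}.

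Sections~\ref{sec:setup} and~\ref{sec:proof} contain the whole proof. Section~\ref{sec:more}, which is not needed for it, recovers the other character formulas and the presentations in \cite{LMRZ}, and treats rook placements.

\section{Notation and standard facts}\label{sec:setup}

We identify an involution with its matrix, and also with the matching whose edges are its $2$-cycles. Let $X_k=\MM_{n,n-2k}$ be the set of matchings on $[n]$ with $k$ edges. Let $M_k$ be the $\symm_n$-module of functions $X_k\to\CC$, so that $M_k=0$ if $k<0$ or $2k>n$. We use three standard facts.

\smallskip
\textbf{(A)} Let $F_d(Z)$ be the space of functions on $Z$ given by polynomials of degree at most $d$, with $F_d(Z)=0$ for $d<0$. There is an equivariant isomorphism
\[
R(Z)_d\cong F_d(Z)/F_{d-1}(Z).
\]
Indeed, a homogeneous polynomial of degree $d$ lies in $\gr\II(Z)$ exactly when it agrees on $Z$ with a polynomial of lower degree.

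\smallskip
\textbf{(B)} The module $M_d$ is induced from the trivial module of $(\symm_2\wr\symm_d)\times\symm_{n-2d}$, so $\Frob(M_d)=s_d[s_2]\,s_{n-2d}$. Littlewood's identity states that $s_d[s_2]=\sum_{\nu\vdash d}s_{2\nu}$ \cite[I.8, Example 6]{Mac}. For $\lambda\vdash n$, Pieri's rule states that the coefficient of $s_\lambda$ in $s_\mu s_{n-|\mu|}$ is $1$ if $\lambda_{i+1}\le\mu_i\le\lambda_i$ for all $i$, and is $0$ otherwise \cite[I, (5.16)]{Mac}.

\smallskip
\textbf{(C)} The module $V^\lambda$ has a nonzero vector fixed by the symmetric group on any given $\lambda_1$ letters. This follows from the branching rule, by removing the boxes below the first row.

\section{The proof}\label{sec:proof}

Define the equivariant \emph{up operator} $U:M_{k-1}\to M_k$ by
\[
(Uf)(w)=\sum_{e\in w}f(w\setminus\{e\}),
\]
where $e$ runs over the edges of $w$. For a matching $v$, put $x_v=\prod_{\{i<j\}\in v}x_{ij}$. Thus $x_v(w)=1$ if $v\subseteq w$, and $x_v(w)=0$ otherwise.

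\begin{lemma}\label{lem:filtration}
If $d\le k$, then $F_d(X_k)=U^{k-d}M_d$.
\end{lemma}

\begin{proof}
On $X_k$ we have $x_{ji}=x_{ij}$ and $x_{ii}=1-\sum_{j\ne i}x_{ij}$, so only the variables $x_{ij}$ with $i<j$ are needed. These satisfy $x_{ij}^2=x_{ij}$, and the variables of two distinct edges that meet have product zero. Hence $F_d(X_k)$ is spanned by the $x_v$ with $|v|\le d$.

Let $\delta_v\in M_r$ be the indicator function of $v\in X_r$, where $r\le k$. The value $(U^{k-r}\delta_v)(w)$ counts the ways to reach $v$ from $w$ by deleting edges one at a time, so $U^{k-r}\delta_v=(k-r)!\,x_v$ on $X_k$. Therefore $F_d(X_k)=\sum_{r\le d}U^{k-r}M_r=U^{k-d}M_d$.
\end{proof}

Now fix $\lambda\vdash n$. Let $M_d^\lambda$ be the $V^\lambda$-isotypic component of $M_d$, let $c_d$ be the multiplicity of $V^\lambda$ in $M_d$, and put
\[
N=n-\lceil\lambda_1/2\rceil .
\]

\begin{lemma}\label{lem:symmetry}
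For every integer $d$, we have $c_d=c_{N-d}$.
\end{lemma}

\begin{proof}
By (B), $c_d$ counts the integer sequences $(\nu_1,\nu_2,\dots)$ with sum $d$ such that
\begin{equation}\label{eq:box}
\lceil\lambda_{i+1}/2\rceil\le\nu_i\le\lfloor\lambda_i/2\rfloor\qquad\text{for all }i\ge1.
\end{equation}
This remains true for $d<0$ and for $2d>n$, when there are no such sequences. The endpoints of all the intervals in \eqref{eq:box} add up to $\lfloor\lambda_1/2\rfloor+\lambda_2+\lambda_3+\cdots=N$. So reflecting each $\nu_i$ in its interval exchanges the sequences of sum $d$ with those of sum $N-d$.
\end{proof}

\begin{lemma}\label{lem:corner}
For every integer $k$, we have $M_k^\lambda\subseteq F_{N-k}(X_k)$.
\end{lemma}

\begin{proof}
Put $m=n-\lambda_1$ and $P=[n]\setminus[m]$, and let $H\le\symm_n$ be the symmetric group on $P$. By (C), every copy of $V^\lambda$ in $M_k$ is generated by an $H$-invariant function. Since $F_{N-k}(X_k)$ is a submodule, it suffices to show that it contains every $H$-invariant $f\in M_k$.

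The upper left $m\times m$ corner of $w\in X_k$ determines the $H$-orbit of $w$. To see this, let $w,w'\in X_k$ have the same corner. They then have the same cycles inside $[m]$, and the same set $C\subseteq[m]$ of points matched into $P$. So the restriction of $w$ to $P\setminus w(C)$ and that of $w'$ to $P\setminus w'(C)$ have the same cycle type. Choose $h\in H$ that carries the first restriction to the second and sends $w(i)$ to $w'(i)$ for each $i\in C$. Then $hwh^{-1}=w'$.

Thus $f$ is a function of the entries $x_{ij}$ with $i\le j\le m$. These entries take only the values $0$ and $1$, so $f$ is a linear combination of squarefree monomials in them. Discard the monomials that vanish on all of $X_k$, and consider a remaining one, with $s$ off-diagonal and $t$ diagonal factors. It is nonzero at some $w\in X_k$, so its factors name $s$ distinct $2$-cycles and $t$ distinct fixed points of $w$, all inside $[m]$. Hence
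\begin{equation}\label{eq:count}
2s+t\le n-\lambda_1\qquad\text{and}\qquad t\le n-2k .
\end{equation}
Adding these gives $s+t\le n-\lambda_1/2-k$. The degree $s+t$ is an integer, so it is at most $N-k$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $d\le k$ be integers. The map $U^{k-d}:M_d^\lambda\to M_k^\lambda$ is surjective if $d+k\ge N$, and injective if $d+k\le N$.
\end{proposition}

\begin{proof}
If $d+k\ge N$, Lemmas~\ref{lem:corner} and~\ref{lem:filtration} give $M_k^\lambda\subseteq F_{N-k}(X_k)\subseteq F_d(X_k)=U^{k-d}M_d$. As $U$ is equivariant, this proves surjectivity.

If $d+k\le N$, then $d\le k\le N-d$. The composite
\[
M_d^\lambda\xrightarrow{\ U^{k-d}\ }M_k^\lambda\xrightarrow{\ U^{N-d-k}\ }M_{N-d}^\lambda
\]
is surjective by the first part. Its source and target have the same dimension by Lemma~\ref{lem:symmetry}. It is therefore injective, and so is its first factor.
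\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=(n-a)/2$. By (A) and Lemma~\ref{lem:filtration}, we have $R(X_k)_d=0$ for $d>k$, and
\[
R(X_k)_d\cong U^{k-d}M_d\,\big/\,U^{k-d+1}M_{d-1}\qquad(0\le d\le k).
\]
Apply Proposition~\ref{prop:rank} to the two maps $M_d^\lambda\to M_k^\lambda$ and $M_{d-1}^\lambda\to M_k^\lambda$. If $d+k\le N$, both are injective, so $V^\lambda$ has multiplicity $c_d-c_{d-1}$ in the quotient. If $d+k>N$, both are surjective, so the multiplicity is $0$.

By (B), $c_d-c_{d-1}$ is the coefficient of $s_\lambda$ in $s_d[s_2]\,s_{n-2d}-s_{d-1}[s_2]\,s_{n-2d+2}$. Finally, $d+k\le N$ is equivalent to $\lambda_1\le 2(n-d-k)=n-2d+a$.
\end{proof}

\section{Related results}\label{sec:more}

\subsection*{Perfect matchings}
Let $a=0$. If $V^\lambda$ occurs in degree $d$, then Theorem~\ref{thm:main} gives $\lambda_1\le n-2d$ and $c_d>0$. By \eqref{eq:box}, the latter implies $2d\ge n-\lambda_1$, so $d=(n-\lambda_1)/2$. The ungraded character is $s_{n/2}[s_2]$, and we obtain \cite[Theorem 4.4]{LMRZ}:
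\[
\grFrob(R(\MM_{n,0});q)=\sum_{\substack{\lambda\vdash n\\ \text{all parts even}}}q^{(n-\lambda_1)/2}\,s_\lambda .
\]

\subsection*{All involutions}
The set $\MM_n$ of all involutions is the easy case, and we follow \cite[Section~3]{LMRZ}. Let $I\subseteq S$ be generated by all $x_{ij}-x_{ji}$, all row sums $\sum_jx_{ij}$, and all products $x_{ij}x_{ij'}$, including squares. These are top-degree components of polynomials vanishing on $\MM_n$, so $A=S/I$ surjects onto $R(\MM_n)$, which has dimension $|\MM_n|$. Eliminating variables as in Lemma~\ref{lem:filtration} shows that the $|\MM_n|$ monomials $x_v$ span $A$. Hence $A=R(\MM_n)$, the $x_v$ form a basis, and $x_v\mapsto\delta_v$ identifies $A_d$ with $M_d$. In particular,
\[
\grFrob(R(\MM_n);q)=\sum_{d=0}^{\lfloor n/2\rfloor}q^d\,s_d[s_2]\,s_{n-2d}.
\]

\subsection*{Generators of the ideal}
Generators of $\gr\II(\MM_{n,a})$ were found in \cite[Proposition 4.5]{LMRZ} for $a=0$, and in \cite[Proposition A.7]{ZhuRook} in general. The count \eqref{eq:count} also yields a presentation.

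\begin{corollary}
Let $k=(n-a)/2$. Let $J$ be generated by $I$, the trace $\sum_ix_{ii}$, all products of $a+1$ distinct diagonal variables, and all monomials of degree $k+1$. Then $\gr\II(\MM_{n,a})=J$. In particular, $\gr\II(\MM_{n,0})=I+(x_{11},\dots,x_{nn})$.
\end{corollary}

\begin{proof}
On $X_k$ the trace is constant and the listed diagonal products vanish. Also $R(X_k)_{k+1}=0$. So $B=S/J$ surjects onto $R(X_k)$. It suffices to show, for each $\lambda$ and each $d\le k$, that the multiplicity of $V^\lambda$ in $B_d$ is at most its multiplicity in $R(X_k)_d$.

Suppose $d+k\le N$. In $A$ the trace equals $-2\sum_{i<j}x_{ij}$, so multiplication by it is $-2U$. Thus $B_d$ is a quotient of $M_d/UM_{d-1}$. Since $(d-1)+d\le N$, Proposition~\ref{prop:rank} shows that $V^\lambda$ has multiplicity $c_d-c_{d-1}$ in the latter module, as required.

Suppose $d+k>N$, and take $m,P,H$ as in Lemma~\ref{lem:corner}. By (C), it suffices to show that $B_d$ has no nonzero $H$-invariants. The invariants are spanned by the $H$-orbit sums of the $x_v$ with $|v|=d$. Let $u$ be the set of edges of $v$ inside $[m]$, let $C\subseteq[m]$ be the set of points matched into $P$, and let $r$ be the number of edges inside $P$. Products of overlapping edges vanish, so the orbit sum is
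\[
\frac1{r!}\,x_u\,z^r\prod_{i\in C}y_i,\qquad\text{where}\quad y_i=\sum_{j>m}x_{ij},\quad z=\sum_{m<i<j}x_{ij}.
\]
In $B$ we have $y_i=-\sum_{j\le m}x_{ij}$ and $z=-\sum_{i<j\le m}x_{ij}-\sum_{i\le m}y_i$. So the orbit sum is a combination of degree $d$ monomials in the $x_{ij}$ with $i\le j\le m$. If such a monomial is nonzero in $B$, its factors have disjoint index sets and at most $a$ of them are diagonal. Then \eqref{eq:count} holds and $d\le N-k$, a contradiction.

For $a=0$ the trace is redundant, and so are the monomials of degree $k+1$, since $A_{k+1}=0$.
\end{proof}

\subsection*{Rook placements}
Now let $X_k$ be the set of $n\times n'$ zero-one matrices with $k$ ones, no two in the same row or column. The group $\symm_n\times\symm_{n'}$ permutes rows and columns. The module $M_k$ of functions on $X_k$ is induced from the regular bimodule $\CC[\symm_k]$, with $\symm_{n-k}\times\symm_{n'-k}$ acting trivially. Its Frobenius image is therefore
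\[
G_k=\sum_{\mu\vdash k}s_\mu s_{n-k}\otimes s_\mu s_{n'-k}.
\]
Put $G_{-1}=0$. Zhu's formula \cite[(1.2)]{ZhuRook} states that, for $0\le k\le\min(n,n')$,
\begin{equation}\label{eq:rook}
\grFrob(R(X_k);q)=\sum_{d=0}^k\{G_d-G_{d-1}\}_{\max(\lambda_1,\rho_1)\le n+n'-d-k}\;q^d,
\end{equation}
where the truncation is in the basis $s_\lambda\otimes s_\rho$.

To prove it, fix $V^\lambda\otimes V^\rho$. After transposing if necessary, assume $\lambda_1\ge\rho_1$, and put $N=n+n'-\lambda_1$. We check the three lemmas, with rooks in place of edges.

Lemma~\ref{lem:filtration} has the same proof, with no variables to eliminate. For Lemma~\ref{lem:symmetry}, the intervals are $\max(\lambda_{i+1},\rho_{i+1})\le\mu_i\le\min(\lambda_i,\rho_i)$, and their endpoints add up to $N$.

For Lemma~\ref{lem:corner}, let $H$ permute the last $\lambda_1$ rows. The $H$-orbit of a placement is determined by its first $n-\lambda_1$ rows and its set of empty columns. So an $H$-invariant function is a combination of squarefree products of the zero-one valued functions $x_{ij}$, for $i\le n-\lambda_1$, and $1-\sum_{i=1}^nx_{ij}$. Each of these has degree one, and at any placement at most $(n-\lambda_1)+(n'-k)=N-k$ of them are nonzero. Hence the function lies in $F_{N-k}(X_k)$.

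Proposition~\ref{prop:rank} and the computation of multiplicities that follows it use only (A) and these three lemmas. They give \eqref{eq:rook}.

\end{document}
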